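\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OB}{\mathcal{O}}
\newcommand{\HMB}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Alt}{\mathfrak{A}_5}
\newcommand{\Vt}{\widetilde V}
\newcommand{\half}{\tfrac12}
\newcommand{\ratto}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

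\begin{document}
\title{The Six Minimal Models of the Horrocks--Mumford Quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A general Horrocks--Mumford quintic has exactly six minimal models up to
isomorphism, rather than eight as previously stated. We prove this and extend
the count to every Horrocks--Mumford quintic whose minimal models have Picard
number four, and so to every smooth deformation of these Calabi--Yau
threefolds. The number is six unless the quintic is fixed by Borcea's
involution, when it is three. Exactly four movable cones occur: the Tits cone
of a non-symmetrizable Cartan matrix, an infinite union of octahedra, one
octahedron, and one tetrahedron.
\end{abstract}
\maketitle

The wedge product of two independent sections of the Horrocks--Mumford bundle
vanishes on a quintic threefold $V\subset\PS^4$, called an \emph{HM quintic}.
In general $V$ has $100$ nodes, and its projective small resolutions are
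Calabi--Yau threefolds of Picard number four \cite{Aure}. Borcea \cite{Borcea}
studied these resolutions and found a second HM quintic $\beta V$ birational
to $V$.

Fryers \cite{Fryers} described the movable fan of a general $V$, verified
Morrison's cone conjecture for it, and concluded that there are eight minimal
models up to isomorphism. Lutz \cite{Lutz} has since shown that the cone
conjecture is invariant under deformation of smooth Calabi--Yau threefolds,
and Li \cite{Li} has announced a proof of the conjecture in dimension three.
These results give finiteness for special quintics, but not the number of models.

We show that the number for a general quintic is \emph{six}
(Corollary~\ref{cor:six}). The cones in \cite{Fryers} are correct, but one of
their symmetries is not induced by an automorphism, and as a result two pairs
of the eight threefolds are isomorphic.

We then remove the generality hypothesis. The HM quintics whose minimal models
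have Picard number four are those that avoid $30$ explicit points of $\PS^4$,
apart from secant varieties of elliptic quintic curves and trisecant varieties
of elliptic quintic scrolls. Their minimal models are all the smooth projective
deformations of the general ones (Theorems \ref{thm:uniruled}
and~\ref{thm:four}). For each such quintic, Theorem~\ref{thm:main} gives the
number of minimal models and the movable cone. Section~\ref{sec:examples} shows
that both numbers and all four cones occur. HM quintics through one of the $30$
points are uniruled or have minimal models of larger Picard number; we do not
count the models of these.

We use two ideas from earlier work. Movable cones were identified with Tits
cones by Cantat and Oguiso \cite{CO}. The comparison of special and general
Calabi--Yau threefolds by reflections is due to Wilson \cite{Wilson} for nef
cones and to Lutz \cite{Lutz} for movable cones.

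\subsection*{Terminology}

We work over $\C$. Minimal models are projective, $\Q$-factorial and terminal.
A \emph{marked} minimal model of $V$ is one equipped with a birational map to
$V$. Any two are connected by flops, and if one is smooth then all are
\cite{Kollar}. Their nef cones lie in one real vector space and have disjoint
interiors. We call this collection of cones the \emph{movable fan}. The
isomorphism classes of minimal models correspond to the $\Bir(V)$-orbits of
these nef cones. A cone is named after its affine slice.

\section{Horrocks--Mumford quintics}\label{sec:hm}

Let $\epsilon=e^{2\pi i/5}$, index the coordinates of $\PS^4$ by $\Z_5$, and put
\[
(\sigma x)_i=x_{i+1},\quad(\tau x)_i=\epsilon^ix_i,\quad(\iota x)_i=x_{-i},\quad
(\mu x)_i=x_{2i},\quad(\delta x)_i=\epsilon^{i^2}x_i.
\]
The Heisenberg group $H_5=\langle\sigma,\tau\rangle$ has image $T\cong\Z_5^2$ in
$\PGL_5\C$. The $H_5$-invariant quintic forms have the basis
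\begin{align*}
P_1&=\textstyle\prod x_i,&P_3&=\textstyle\sum x_i^3x_{i+1}x_{i-1},&
P_5&=\textstyle\sum x_ix_{i+1}^2x_{i-1}^2,\\
P_2&=\textstyle\sum x_i^5-5P_1,&P_4&=\textstyle\sum x_i^3x_{i+2}x_{i-2},&
P_6&=\textstyle\sum x_ix_{i+2}^2x_{i-2}^2.
\end{align*}
For $c\in\PS^5$ let $V_c=\{\sum c_iP_i=0\}$. The normalizer
$T\rtimes\SL_2\F_5$ of $T$ acts on $\PS^5$ with kernel $\langle T,\iota\rangle$
and image the alternating group $\Alt$.

The Horrocks--Mumford bundle $\HMB$ has rank $2$ and determinant $\OB(5)$, and
is preserved by this normalizer. It has four independent sections, and
$\wedge^2H^0(\HMB)$ is the space of invariant quintic forms \cite{HM}. So the HM
quintics form a quadric $G\subset\PS^5$, the Grassmannian of lines $L$ in
$\PS(H^0(\HMB))$. Write $A_p$ for the zero scheme of the section $p$. The quintic
$V$ belonging to $L$ is the image of
\[
\Vt=\{\,(x,p)\in\PS^4\times L\mid x\in A_p\,\},
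\]
and $\Vt\to V$ is an isomorphism away from the base locus of the pencil.

By \cite[Theorem 0.1]{BHM}, each $A_p$ is one of the following $T$-invariant
surfaces:
\begin{itemize}
\item an Abelian surface;
\item a translation scroll or the tangent scroll of an elliptic normal quintic
curve, singular along that curve;
\item a double structure on a smooth elliptic quintic scroll (these are
parametrized by an irreducible curve);
\item a union of five quadrics, or of five double planes.
\end{itemize}

Exactly $30$ points of $\PS^4$ have a non-trivial stabilizer in $T$: the
coordinate points and the points $(\epsilon^{kj^2+lj})_j$. The surface $A_p$
contains one of them if and only if it has five components. Indeed, an
automorphism of order $5$ always has a fixed point on a plane or quadric. On an
Abelian surface $A_p$ the group $T$ acts by translations. On an elliptic ruled
surface, an automorphism of order $5$ with finitely many fixed points must
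translate the base, and so has none.

\begin{definition}
The quintic $V_c$ is \emph{free} if $T$ acts freely on it, that is, if none of
the six independent linear forms
\begin{equation}\label{eq:ell}
\ell_\infty=c_2,\qquad
\ell_k=c_1+5(\epsilon^{2k}c_3+\epsilon^{3k}c_4+\epsilon^{4k}c_5+\epsilon^kc_6)
\quad(k\in\F_5)
\end{equation}
vanishes. An HM quintic $V_c$ is \emph{generic} if $c$ lies on no proper
subvariety of $G$ defined over $\overline\Q$.
\end{definition}

The group $\Aut(\C/\overline\Q)$ permutes the generic quintics transitively.

Let $M_y(x)=(x_{i+j}y_{i-j})_{i,j}$ be Moore's matrix. Then $M_y(x)u=M'_y(u)x$,
where $M'_y(u)=(u_{k-i}y_{2i-k})_{i,k}$.

\begin{lemma}\label{lem:moore}
Put $c(y)=(P_2,P_1,-P_4,-P_3,P_6,P_5)(y)$ and
\[
\beta c=(c_1,-c_2,c_6,c_5,c_3,c_4).
\]
Then $\det M_y$ defines $V_{c(y)}$ and $\det M'_y$ defines $V_{\beta c(y)}$.
The map $\phi_y\colon x\mapsto\ker M_y(x)$ satisfies
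\begin{equation}\label{eq:twist}
\phi_y\sigma=\sigma^3\phi_y,\qquad\phi_y\tau=\tau^{-1}\phi_y.
\end{equation}
\end{lemma}

\begin{proof}
The permutations of $\Z_5$ are the maps $aj+b$, of sign $(\frac a5)$, and the
maps $a(j+b)^3+e$, of sign $-(\frac a5)$. Summing over $b$ and $e$ gives the
following contributions. In each product the second factor is evaluated at $y$,
and $P_0=P_2+5P_1$.
\[
\begin{array}{ll|cccc}
&&a=1&a=2&a=3&a=4\\\hline
\det M_y&\text{linear}&P_1P_0&-5P_1P_1&-5P_1P_1&P_0P_1\\
&\text{cubic}&-P_4P_3&P_6P_5&P_5P_6&-P_3P_4\\
\det M'_y&\text{linear}&P_0P_1&-P_1P_0&-5P_1P_1&5P_1P_1\\
&\text{cubic}&-P_3P_5&P_5P_4&P_6P_3&-P_4P_6
\end{array}
\]
The equations $M_y(x)u=0$ are preserved by $(x,u)\mapsto(\sigma^2x,\sigma u)$
and by $(x,u)\mapsto(\tau x,\tau^{-1}u)$, which gives \eqref{eq:twist}.
\end{proof}

Write $\beta V_c=V_{\beta c}$. Note that $\beta^2=\mu$ on $\PS^5$. Thus $\beta$
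has order $4$, and does not lie in $\Alt$.

We use the following results of Aure \cite{Aure}, and of Borcea and Moore
\cite{Borcea}, on a generic quintic $V$. They are collected in
\cite[\S\S1--4]{Fryers}, whose notation we keep.

\smallskip\noindent\textbf{(F1)}
The singularities of $V$ are four $T$-orbits of nodes, $\Vt$ is a small
resolution, and the class group has rank $4$. Number the orbits so that they
have representatives $y_1$, $y_2$, $y_3=\iota y_1$, $y_4=\iota y_2$; we call
such a numbering a \emph{frame}. Let $\Lambda_i\subset\Vt$ be the curve over
$y_i$, and $\Gamma$ a line in a singular fibre of $\Vt\to L$. Then the space of
real divisor classes is $N=\R^4$, with coordinates in which
\[
\Lambda_1=d_1+d_2,\quad\Lambda_2=d_1+d_3,\quad\Lambda_3=d_1-d_2,\quad
\Lambda_4=d_1-d_3,\quad\Gamma=d_4.
\]
The fibre class is $A=(1,0,0,0)$ and the hyperplane class is $H=(0,0,0,1)$.

\smallskip\noindent\textbf{(F2)}
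Whenever $2a,2b,a-b\in\Z$, there is an automorphism of $\Vt$ that translates
each Abelian fibre and acts on $N$ by
\[
\theta_{a,b}(d)=(d_1+2ad_2+2bd_3+(a^2+b^2)d_4,\ d_2+ad_4,\ d_3+bd_4,\ d_4).
\]

\smallskip\noindent\textbf{(F3)}
We have $V=V_{c(y_i)}$. The map $\phi_{y_i}\colon V\ratto\beta V$ is birational,
and its graph is small over both quintics. It pulls the hyperplane class back to
$\Delta_i$, where $\Delta_1,\Delta_3=(0,\mp1,0,2)$ and
$\Delta_2,\Delta_4=(0,0,\mp1,2)$. The four maps $\beta^{-1}V\ratto V$ of this
kind push the hyperplane class forward to the four classes
$\nabla_j=(-\half,\pm\half,\pm\half,3)$.

\smallskip
Put $\nabla'_j=4H-\nabla_j=\theta_{\pm1/2,\pm1/2}H$. The numbering is cyclic, with
\begin{gather*}
\nabla_3=(-\half,-\half,\half,3),\qquad\nabla_4=(-\half,-\half,-\half,3),\\
\nabla'_1=(\half,-\half,\half,1),\qquad\nabla'_2=(\half,-\half,-\half,1).
\end{gather*}
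Since $M_y(y)$ has two equal columns, Lemma~\ref{lem:moore} and (F3) show that
$G$ is the quadric
\[
q(c)=c_1c_2-c_3c_4+c_5c_6=0.
\]

\begin{lemma}\label{lem:iso}
Let $V_c$ be a free HM quintic with canonical singularities. Then
$V_{c'}\cong V_c$ if and only if $c'\in\Alt c$. In particular
$\beta V\not\cong V$ for generic $V$.
\end{lemma}

\begin{proof}
Isomorphisms are projective by the Lefschetz theorem, and $\Aut V_c$ is finite
because $V_c$ is not uniruled. Every element of order $5$ in $\Alt$ is conjugate
to a power of $\delta$, which multiplies the $P_i$ by
$1,1,\epsilon^2,\epsilon^3,\epsilon^4,\epsilon$. The fixed points of $\delta$ on
$G$ are therefore the six coordinate points, and none of them is free.

So $T$ is a Sylow subgroup of its normalizer in $\Aut V_c$, and hence of
$\Aut V_c$. By Sylow's theorem, any isomorphism $V_{c'}\to V_c$ can be adjusted
so that it normalizes $T$.
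\end{proof}

\section{The movable fan of a generic quintic}\label{sec:fan}

In this section and the next, $V$ is a generic quintic with a frame. Consider
the basis of $N$, indexed by $\Z_4$,
\[
v_0=A,\quad v_1=(-1,0,0,5),\quad v_2=(-\tfrac32,-\tfrac52,\tfrac52,10),\quad
v_3=(-1,-5,0,10).
\]
Define linear maps $\rho$ and $s_0,\dots,s_3$ by
\[
\rho v_i=v_{i+1},\qquad s_iv_i=-v_i+2v_{i-1}+v_{i+1},\qquad
s_iv_j=v_j\quad(j\ne i).
\]
The $s_i$ are the simple reflections of the circulant generalized Cartan matrix
with first row $(2,-1,0,-2)$. By \cite{Vinberg} they generate a Coxeter group
$W$, with relations
\[
s_i^2=(s_is_{i+1})^4=(s_is_{i+2})^2=1.
\]
The tetrahedron $\Sigma=\cone(v_0,\dots,v_3)$ is a strict fundamental domain for
$W$ on the convex \emph{Tits cone} $U=W\Sigma$. The interior $U^\circ$ is obtained
from $U$ by deleting the rays through the translates of the $v_i$. Put
\[
S=W\rtimes\langle\rho\rangle,\qquad S^+=W\rtimes\langle\rho^2\rangle,\qquad
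h_i=\tfrac15(v_i+v_{i+1}).
\]
Then $h_0=H$, $h_1=\nabla_3$ and $h_3=\Delta_1$.

The stabilizer of $H$ in $S$ is $S_H=\langle s_2,s_3\rangle$. Its generators fix
$d_1$ and $d_4$, and send $(d_2,d_3)$ to $(d_2,-d_3)$ and $(-d_3,-d_2)$. So $S_H$
is the dihedral group of the eight changes of frame. Direct substitution gives
\begin{equation}\label{eq:rot}
\iota=(s_2s_3)^2,\qquad\theta_{-1/2,1/2}\,\iota=s_1s_3.
\end{equation}
Hence $\langle s_1,s_2,s_3\rangle=\{\theta_{a,b}\}\rtimes S_H$.

\begin{lemma}\label{lem:realize}
Every $s\in S$ is the push-forward map of a birational map $V_s\ratto V$ from
some framed generic quintic $V_s$.
\end{lemma}

\begin{proof}
Changes of frame realize $S_H$, so by composition it suffices to realize
$\rho^{-1}$. Choose a frame of $\beta V$ and let $\psi=\phi_{y_1}^*$. Then
$\psi H=\Delta_1=\rho^{-1}H$.

Let $\theta=\theta_{a,b}$ with $(a,b)$ one of $(0,0)$, $(-1,0)$,
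$(-\half,\pm\half)$. Then $\theta^{-1}\Delta_1=\Delta_i$ for some $i$, so
$\phi_{y_i}\theta^{-1}$ and $\phi_{y_1}$ differ by an automorphism of $\beta V$.
The set $\{\nabla_j\}$ is preserved by $\Aut\beta V$. Indeed, the $\nabla_j$ and
the $\Delta_i$ are determined by $H$ and the forms $\pm\Lambda_i$ and
$D\mapsto D\cdot H^2=10d_1+5d_4$: the $\nabla_j$ are the classes of degree $25$
on which two of the $\Lambda_i$ vanish, the other two equal $\pm1$, and which
are nef on some small resolution but do not come from the maps $\phi_{y_i}$.
We can also avoid this description by checking directly that
$\Aut\beta V=\langle T,\iota\rangle$, as follows.

An automorphism of a generic quintic permutes the forms $\pm\Lambda_i$, so it
takes $A$ to a class $A'$ with $\Lambda_i\cdot A'=\pm1$ for all $i$ and
$A'\cdot H^2=10$. The class $A'$ is that of an Abelian surface
$A''\subset\PS^4$ on the quintic, and $T$ acts trivially on $N$. So $T$ preserves
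the pencil $|A'|$. A group $\Z_5^2$ acting on $\PS^1$ has a non-trivial kernel,
and the same is true of the group $T'$ of translations of $A''$ acting on
$|A|$. Thus $T$ and $T'$ are Sylow $5$-subgroups of the finite group $K$ of
automorphisms acting trivially on $N$. Every element of $K$ preserves $|A|$, so
it normalizes $T$, which is the group of projective transformations restricting
to translations of a smooth $A_p$. Hence $T$ is the only Sylow $5$-subgroup of
$K$ (it is Sylow by the proof of Lemma~\ref{lem:iso}), and is normal in the whole
automorphism group. A generic point of $G$ has trivial stabilizer in $\Alt$, so
\begin{equation}\label{eq:aut}
\Aut V=\langle T,\iota\rangle\quad\text{for every generic $V$.}
\end{equation}

By (F3) and \eqref{eq:aut}, each of the four classes $\theta H$ is
$\psi\nabla_j$ for some $j$. These four classes form the orbit
$\langle s_1,s_2\rangle H=\rho^{-1}\{\nabla_j\}$. So $\rho\psi$ fixes $H$ and
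permutes the $\nabla_j$, respecting the relation
$\nabla_1+\nabla_3=\nabla_2+\nabla_4$. It therefore lies in $S_H$, and a change
of frame on $\beta V$ makes $\psi=\rho^{-1}$.
\end{proof}

Consequently, a statement about the fan that is proved for every framed generic
quintic remains true after applying any element of $S$.

Put $m_i=\frac15(4v_i+v_{i+2})$ and $f=v_0+h_3$, so that $m_0=H+\nabla'_1$,
$m_1=\nabla_3+\nabla_4$ and $f=\nabla'_1+\nabla'_2$. Let
\begin{align*}
\Sigma_1&=\cone(v_0,h_0,m_0,f),&K_1&=\langle s_1,s_2,s_3\rangle\Sigma_1,\\
\Sigma_2&=\cone(h_3,h_0,m_0,f),&K_2&=\langle s_1,s_2\rangle\Sigma_2,\\
\Sigma_3&=\cone(h_0,h_1,h_2,h_3,m_0,m_2),&K_3&=\langle s_1,s_3\rangle\Sigma_3.
\end{align*}
The square $h_0h_1h_2h_3$ cuts $\Sigma$ into two halves, exchanged by $\rho$. One
half is the union of $\Sigma_3$, $\Sigma_1\cup\Sigma_2$ and
$\rho^2(\Sigma_1\cup\Sigma_2)$. So $\Sigma$ is divided into $4+4+2$ pieces. The
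cones $K_1$, $K_2$, $K_3$ are the \emph{tiling}, \emph{pyramid} and
\emph{lozengoid} of \cite[Theorems 4, 6, 7]{Fryers}. Since we shall correct part
of the last of those theorems, we derive the cones again.

\begin{theorem}\label{thm:fan}
The nef cones of the marked minimal models of $V$ are the $S$-translates of
$K_1$, $K_2$ and $K_3$, and their union is $U$. The stabilizers of these three
cones in $S$ are
\[
\langle s_1,s_2,s_3\rangle,\qquad\langle s_1,s_2\rangle,\qquad
\langle s_1,s_3,\rho^2\rangle.
\]
Every linear map of determinant $\pm1$ that preserves the fan lies in $S$.
\end{theorem}

\begin{proof}
The projective small resolutions of $V$ correspond to the chambers cut out by
the $\Lambda_i$; we label them by the signs of $\Lambda_1,\dots,\Lambda_4$. A
class that is nef on one small partial resolution is nef on every small
resolution on which it is nef over $V$, since it is pulled back from its ample
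model over $V$. By (F2) and (F3), this applies to $\Delta_i$, $\nabla_j$ and
$\theta_{a,b}H$.

It follows that $K_1$, which is generated by $A$ and the $\theta_{a,b}H$, is nef
on $\Vt$. Likewise $K_2$, which is generated by $\Delta_1$ and
$\langle s_1,s_2\rangle H$, is nef on the resolution $({-}{+}{+}{+})$.

Next, $\cone(h_3,h_0,h_1,m_0)$ is nef on $({-}{+}{+}{-})$, and
$\cone(h_3,h_0,h_1,m_1)$ is nef on $({-}{-}{+}{-})$. Applying $\rho$ to the second
statement, $\cone(h_0,h_1,h_2,m_2)$ lies in one nef cone. This tetrahedron and the
first stand on the same side of the square $h_0h_1h_2h_3$, on overlapping bases.
So they lie in the same nef cone, which then contains $\Sigma_3$. The change of
frame $s_3$ preserves the signs $({-}{+}{+}{-})$, so this nef cone contains
$s_3\Sigma_3$ as well. Applying $\rho^2$ and $s_1$, we see that it contains $K_3$.

The facets of $\Sigma_k$ on $\partial\Sigma$ lie in the mirrors used to define
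$K_k$. The other facets are $h_0m_0f$, $h_0h_1h_2h_3$ and $h_0h_3m_0$, on which
$\Lambda_1$, $\Lambda_2$ and $\Lambda_4$ respectively vanish, and the image of the
last under $\rho^2$. A nef cone containing $H$ belongs to a small resolution, so
it lies on one side of each $\Lambda_i=0$. Hence every facet of $K_k$ is on the
boundary of the nef cone containing it, and $K_k$ is that whole nef cone. Each
facet borders another translate of some $K_k$, so we have found all the models.
The stabilizers can be read off from the subdivision of $\Sigma$.

Finally, a symmetry of the fan permutes the translates of $K_1$, the only cones
with infinitely many facets. After composing with an element of $S$, it preserves
$K_1$ and the rays of $A$, $H$ and each $\nabla'_j$. The relations
$\nabla'_1+\nabla'_3=\nabla'_2+\nabla'_4=A+2H$ then force it to be a positive scalar.
\end{proof}

Every wall is a translate of a wall $\Lambda_i=0$, across which $25$ curves are
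flopped and the cubic form changes by $\pm25\Lambda_i^3$. So the fan is
determined by the volume function on $U^\circ$.

\section{The birational automorphism group}\label{sec:bir}

Let $B\subset S^+$ be the kernel of the homomorphism $S^+\to\Z_2^2$ given by
\begin{equation}\label{eq:B}
s_0,s_2\mapsto(1,0),\qquad s_1,s_3\mapsto(0,1),\qquad\rho^2\mapsto(1,1).
\end{equation}
It is normal in $S$, and $S^+=BS_H$.

\begin{theorem}\label{thm:bir}
The action of $\Bir(V)$ on $N$ has kernel $T$ and image $B$. Moreover
$\Bir(V)\cong T\rtimes B$, where $B$ acts on $T$ through a surjective character
$B\to\F_5^\times$.
\end{theorem}

\begin{proof}
Let $B'$ be the image; it lies in $S$ by Theorem~\ref{thm:fan}. A birational
automorphism fixing $H$ is an automorphism of $V$. So by \eqref{eq:aut} the
kernel is $T$, and $B'\cap S_H=\langle\iota\rangle$. Conjugation defines
$\chi\colon B'\to\Aut T$.

Let $B_0=B\cap W$. By the Coxeter presentation, $B_0$ is generated by the
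$S$-conjugates of $(s_2s_3)^2$ and $s_1s_3$. By \eqref{eq:rot} these two elements
come from birational automorphisms that invert $T$. Lemma~\ref{lem:realize} gives
the same for their conjugates. Hence
\[
B_0\subset B',\qquad\chi(B_0)=\{\pm1\}.
\]
Since $W=B_0S_H$, we get $B'\cap W=B_0$. Also $B'\subset S^+$, for otherwise
$\Delta_1=\rho^{-1}H$ would lie in $B'H$, giving $\beta V\cong V$.

Now choose nodes $y$ of $V$ and $y'$ of $\beta V$, and form
\[
g=\mu\circ\phi_{y'}\circ\phi_y\colon V\ratto\beta V\ratto\beta^2V\to V.
\]
By the proof of Lemma~\ref{lem:realize}, $g$ acts on $N$ by an element of
$\rho^2W$. Thus $B'=\langle B_0,\rho^2w\rangle$ for exactly one
$w\in\{1,s_1,s_2,s_1s_2\}$. We have $\mu\sigma=\sigma^3\mu$ and
$\mu\tau=\tau^2\mu$, so \eqref{eq:twist} gives
\[
g\sigma g^{-1}=\sigma^{27}=\sigma^2,\qquad g\tau g^{-1}=\tau^2.
\]
Therefore $\chi=\pm2$ on $B'\setminus B_0$. These scalars have order $4$, so
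$B'\setminus B_0$ contains no involution. This excludes $w=1$.

The group $S^+/B_0\cong\Z_2^3$ is abelian, so $w$ does not depend on the frame.
All generic quintics are conjugate under $\Aut(\C/\overline\Q)$, so $w$ is the
same for $V$ and $\beta V$. This means that $\rho$ normalizes $B'$. But $\rho$
exchanges the cases $w=s_1$ and $w=s_2$. Hence $w=s_1s_2$ and $B'=B$.

To split the extension, take $n\in\SL_2\F_5$ of order $3$, and
$\gamma\in\Aut(\C/\overline\Q)$ with $V^\gamma=nV$. The automorphism
$\alpha(h)=n^{-1}h^\gamma n$ of $\Bir(V)$ acts on $B$ by a change of frame. So
$\alpha^4$ is trivial on $B$, while it fixes no non-zero element of $T$. It
therefore fixes exactly one element of each coset of $T$, and these elements form
a complement.
\end{proof}

\begin{corollary}\label{cor:six}
A group $B_1$ with $B\subset B_1\subset S$ has six orbits of nef cones if
$B_1\subset S^+$, and three otherwise. In particular, a generic HM quintic has
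exactly six minimal models up to isomorphism, two of each type.
\end{corollary}

\begin{proof}
Each of the three stabilizers in Theorem~\ref{thm:fan} lies in $S^+$ and maps
onto $\Z_2^2$ under \eqref{eq:B}. So $B_1$ has $[S:B_1S^+]$ orbits on the
translates of each $K_k$.
\end{proof}

The stabilizer of the lozengoid in $B$ is $\langle s_1s_3\rangle$, of order $2$.
In \cite[Theorem 7]{Fryers} it is stated to be the group of order $4$ consisting
of all orientation-preserving symmetries, which amounts to $\rho^2\in B$. The
map $g$ rules this out. The two classes of lozengoid resolutions distinguished
in \cite[Theorem 8]{Fryers} are inequivalent under $\Aut V$, but they are
isomorphic as varieties.

\section{Degenerate quintics}\label{sec:degenerate}

The next lemma and its proof follow the work of Cheltsov and Shramov \cite{CS}
on weakly exceptional singularities.

\begin{lemma}\label{lem:lc}
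The pair $(\PS^4,V_c)$ is log canonical for every $c$.
\end{lemma}

\begin{proof}
Otherwise, for some $\lambda<1$, the multiplier ideal $J$ of $\lambda V_c$ defines
a non-empty scheme. Its Hilbert polynomial $p$ has degree at most $3$. By Nadel
vanishing, $p(k)=h^0(\OB(k))-h^0(J(k))$ for $k\ge0$. Thus $p(0)=1$. For
$1\le k\le4$ the centre of $H_5$ acts on these spaces by a non-trivial character,
so $5$ divides $p(k)$. This contradicts $p(0)-4p(1)+6p(2)-4p(3)+p(4)=0$.
\end{proof}

A \emph{family} will mean a flat projective family over the local ring of a
smooth curve at a point, with local parameter $t$.

\begin{lemma}\label{lem:limit}
Let $\cX$ be a family of threefolds with canonical singularities and trivial
canonical bundle. Let $\cV$ be a family of HM quintics whose generic fibre has
canonical singularities and is birational to that of $\cX$. Then the central fibre
$V_0$ has canonical singularities, and $\cX\ratto\cV$ restricts to a birational
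map $X_0\ratto V_0$.
\end{lemma}

\begin{proof}
By inversion of adjunction \cite{Kawakita} and Lemma~\ref{lem:lc}, the pair
$(\cX,X_0)$ is purely log terminal and $(\cV,V_0)$ is log canonical. Generators
of $\omega_\cX(X_0)$ and $\omega_\cV(V_0)$ differ by a unit times $t^k$. Each has
a pole on its own central fibre and at worst simple poles on every model, so
$k=0$. The two pairs therefore have the same log canonical places. The first has
only $X_0$. So $V_0$ defines the same valuation, and $(\cV,V_0)$ is purely log
terminal. Thus $V_0$ is log terminal and Gorenstein, hence canonical.
\end{proof}

We recall some facts from \cite{Hulek,ADHPR}. For $y=(0,a,b,-b,-a)$ the matrix
$M_y$ is skew-symmetric, and its $4\times4$ Pfaffians cut out a curve. The smooth
curves obtained are exactly the $T$-invariant elliptic normal quintics; the letter
$E$ will always denote one of them. For $a=0$ the curve is a pentagon through the
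coordinate points, so a free quintic contains only finitely many $E$. The secant
variety $\Sec E$ is a quintic, triple along $E$ and smooth elsewhere. It is free,
because $T$ acts freely on $E$ and on $\Sym^2E$.

The conormal bundle $N_E^*$ has degree $-25$. A quintic singular along $E$ has a
\emph{quadratic part} in $H^0(\Sym^2N_E^*(5))$.

\begin{theorem}\label{thm:uniruled}
A free HM quintic $V$ has canonical singularities, unless it is $\Sec E$ for some
$E$, or the trisecant variety of the scroll supporting a non-reduced $A_p$. These
exceptions are uniruled, and lie in two irreducible $\Alt$-invariant
one-parameter families.
\end{theorem}

\begin{proof}
The fibres of $\Vt\to L$ are irreducible. Hence $V$ is irreducible and the base
locus has dimension at most $1$. By Lemma~\ref{lem:lc}, $V$ is reduced.

Suppose that $V$ is singular along a surface. This surface is covered by singular
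loci of fibres. It cannot be swept out by curves $E$, so it is the scroll
supporting a double fibre. Then $V$ contains every trisecant of the scroll. These
include all lines in the planes of its plane cubic curves, so they fill $V$.

Suppose instead that $V$ is normal but not canonical. Let $Z$ be the union of the
log canonical centres of $(\PS^4,V)$ of least dimension, so $\dim Z\le1$. The
components of $Z$ are normal and disjoint, and $H^1(I_Z(1))=0$ \cite{Fujino}. Thus
$h^0(\OB_Z(1))\le5$. Since $T$ acts freely, $Z$ is a curve. It has at most two
components, so each is invariant and spans $\PS^4$; hence there is only one. Its
genus is at most $1$ by subadjunction \cite{Kawamata}, and is not $0$ because the
action is free. So $Z$ is a curve $E$.

The transversal singularity along $E$ is not Du Val, so the quadratic part has
rank at most $1$. If its rank is $1$, it is a section of $M^2(5)$ for a line
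subbundle $M\subset N_E^*\subset\OB_E(-1)^5$. Its zero divisor then has odd degree
$2\deg M+25\le15$. This is impossible, since a $T$-invariant divisor has degree
divisible by $25$. So $V$ is triple along $E$, contains every secant, and equals
$\Sec E$.
\end{proof}

\section{Quintics of Picard number four}\label{sec:four}

Let $V=V_c$ be any HM quintic with canonical singularities. Choose a curve in $G$
through $c$ and a generic point. It gives a family $\cV$ with central fibre $V$.
The geometric generic fibre $V_\eta$ is a generic quintic, over a field isomorphic
to $\C$. After a finite base change, a frame, the class group and the finitely
generated group $\Bir(V_\eta)$ are all defined over the base.

The central fibre is irreducible and principal, so the space of divisor classes of
$\cV$ is $N$, and its relative movable cone has interior $U^\circ$. By \cite{BCHM},
$U^\circ$ has a locally finite decomposition into the relative nef cones $\kappa$
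of the small $\Q$-factorial modifications $\cX_\kappa$ of $\cV$. We call these
cones \emph{chambers}. Each lies in a nef cone of $V_\eta$.

Let $X_\kappa$ be the central fibre of $\cX_\kappa$. The pair
$(\cX_\kappa,X_\kappa)$ is purely log terminal, so $X_\kappa$ has canonical
singularities and is crepant birational to $V$. The restriction map
\[
w_\kappa\colon N\to N^1(X_\kappa)
\]
is injective, because a class that is nef on the central fibre is nef on the
generic fibre. So the minimal models of $V$ have Picard number at least $4$. If
it equals $4$, a $\Q$-factorial terminalization of $X_\kappa$ must be an
isomorphism, and every $X_\kappa$ is a minimal model.

\begin{theorem}\label{thm:four}
Let $V$ be an HM quintic with canonical singularities. Its minimal models have
Picard number $4$ if and only if $V$ is free. In that case they are smooth. The
threefolds obtained in this way are exactly the smooth projective deformations of
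the minimal models of generic quintics.
\end{theorem}

\begin{proof}
Since $V$ is not uniruled, the general fibre of $\pi\colon\Vt\to L$ is Abelian.
The scheme $\Vt$ is the zero locus of a section of $\HMB\boxtimes\OB(1)$. So it is
flat over $L$ and Gorenstein, with trivial dualizing sheaf. On its normalization
the canonical class is minus the conductor. It is also effective, since $V$ is
canonical. Hence $\Vt$ is normal and crepant over $V$.

If $V$ is not free, some fibre has five components. They give five independent
classes on a minimal model dominating $\Vt$. From now on let $V$ be free.

\emph{Step 1: near each singular fibre $A_p$, there is a vector field on $\Vt$
that is tangent to the fibres and has no zeros.}
The direct image of the sheaf of $\OB_L$-linear derivations of $\OB_{\Vt}$ is
locally free of rank $2$. By flatness, its fibre at $p$ is a two-dimensional space
$\Theta$ of derivations of $\OB_{A_p}$. We need an element of $\Theta$ without
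zeros.

If $A_p$ is reduced, $\Theta$ lifts to the normalization, a $\PS^1$-bundle over
$E$. For a translation scroll, the lifted fields preserve the two disjoint sections
over the double curve. For a tangent scroll, the bundle comes from the non-split
extension of $\OB_E(1)$ by itself. In either case the lifted fields tangent to the
ruling form a space of dimension at most $1$. So some element of $\Theta$ projects
to a non-zero field on $E$, and its flow fixes no point of $A_p$.

If $A_p$ is a double structure on a scroll $Q$, let $I$ be its nilradical. Duality
gives $\omega_Q=I\otimes\omega_{A_p}\cong I$. Suppose that $v\in\Theta$ induces the
zero field on $Q$. The flow of $v$ translates the nearby fibres, so it preserves a
generator of $\omega_{A_p}$, and therefore acts trivially on $I$. Thus
\[
v\in H^0(T_Q\otimes I)\cong H^0(\Omega^1_Q)\cong\C.
\]
So some element of $\Theta$ induces a non-zero field on $Q$. The scroll $Q$ is the
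projectivization of a stable bundle, so this field projects non-trivially to the
base and has no zeros.

\emph{Step 2: $V$ has a smooth minimal model $X$ with $h^{1,1}=h^{2,1}$.}
By Step~1, $\Vt$ is locally the product of a disc and a surface. The surface has
Du Val singularities, since $\Vt$ is canonical. Repeatedly blowing up the reduced
singular locus gives a projective crepant resolution $X$, to which the vector
fields lift. By the Lefschetz fixed point theorem, every fibre of $X\to L$ has
Euler number $0$, and hence so has $X$. Also $h^1(\OB_X)=h^2(\OB_X)=0$, because
$V$ has rational singularities. This proves the claim.

\emph{Step 3: $h^{2,1}(X)\le4$.}
Let $A_p\subset X$ be a smooth fibre. A pair consisting of a Calabi--Yau manifold
and a smooth divisor has unobstructed deformations \cite{Iacono}. The first-order
obstruction to moving $A_p$ with $X$ is the map $H^1(T_X)\to H^1(N_{A_p})$. This
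is the restriction map $H^1(\Omega^2_X)\to H^1(\Omega^2_{A_p})$.

By the invariant cycle theorem, $H^1(A_p,\Q)$ has no non-zero monodromy invariants.
By hard Lefschetz, neither has $H^3(A_p,\Q)$. So the restriction map is zero, and
$A_p$ extends to every small deformation $X_t$.

The morphism $X\to\PS^4$ extends too, since $H$ has no higher cohomology. It maps
$X_t$ birationally onto a quintic containing an Abelian surface. In suitable
coordinates, this surface is the zero scheme of a section $s$ of $\HMB$
\cite[Theorem 6.1]{HM}. By the Koszul sequence of $s$, the quintic is $s\wedge s'$
for some $s'$. So every $X_t$ is a minimal model of an HM quintic.

A quintic has countably many minimal models, and each occurs at most countably
often in the Kuranishi family. Therefore $h^{2,1}(X)\le\dim G=4$. With Step~2 and
the lower bound above, the Picard number is $4$.

\emph{Step 4: the deformation classes.}
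Flops extend to small deformations \cite{KM}. So by Step~3, being a minimal model
of an HM quintic and having Picard number $4$ is an open condition. The count in
Step~3 shows that models of generic quintics occur in each Kuranishi family.

The condition is also closed. A smooth projective limit $Y$ has a smooth,
algebraizable Kuranishi space. So it is the central fibre of a family whose
generic fibre, after base change, is a minimal model of an HM quintic. Since $G$
is complete, Lemma~\ref{lem:limit} applies.
\end{proof}

\section{The movable fan of a special quintic}\label{sec:fold}

Now let $V$ be free with canonical singularities, so that every $\cX_\kappa$ is a
smooth family. Fix a chamber $\kappa_0$ containing $H$, and put $Y=X_{\kappa_0}$.
Identify $N^1(Y)$ with $N$ by $w_{\kappa_0}$, and identify $N^1(X_\kappa)$ with
$N^1(Y)$ by strict transform. Then $w_\kappa$ is an automorphism of $N$ taking
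$\kappa$ to $\Nef(X_\kappa)$. It preserves the integral lattice, since $h^{2,0}=0$.

Suppose that a facet of the nef cone of a marked minimal model of $Y$ contracts a
divisor $F$. Let $s_F$ be the reflection that fixes the facet and negates $F$. Let
$W_Y$ be the group generated by all these reflections. It is normalized by
$\Bir(Y)$. Let $B_Y$ be the group generated by $W_Y$ and the image of $\Bir(Y)$.

The first part of the next lemma is a form of the comparison theorem of Lutz
\cite{Lutz}. We give a direct proof in our setting.

\begin{lemma}\label{lem:fold}
(i) The chambers are the cones $\kappa=w^{-1}\Nef(Y')$, with $w\in W_Y$ and $Y'$
a marked minimal model of $Y$. For such a chamber, $w_\kappa=w$ and $X_\kappa=Y'$.

(ii) $B\subset B_Y\subset S$.

(iii) The isomorphism classes of minimal models of $V$ correspond to the
$B_Y$-orbits of nef cones of the generic quintic.
\end{lemma}

\begin{proof}
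(i) Let $\kappa$ and $\kappa'$ meet in a wall. The wall gives birational
contractions $X_\kappa\to Z\leftarrow X_{\kappa'}$ of relative Picard number one.

If one contraction is small, so is the other, and they form a flop. The map
$\cX_\kappa\ratto\cX_{\kappa'}$ is then an isomorphism at the codimension one
points of $X_\kappa$, so $w_{\kappa'}=w_\kappa$.

Otherwise both contract the same divisor $F$. Then $X_\kappa=X_{\kappa'}$ as
marked models, because $-F$ is ample over $Z$ on both. The map
$w_{\kappa'}w_\kappa^{-1}$ changes each class by a multiple of $F$, fixes the facet
pointwise, and exchanges its two sides. Since it preserves a lattice, it is $s_F$.

Conversely, a facet of $\Nef(X_\kappa)$ containing big classes comes from a facet
of $\kappa$ containing classes that are nef and big on the generic fibre. That
facet meets $U^\circ$, so there is a chamber on its other side. The set of pairs
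$(X_\kappa,w_\kappa)$ is therefore closed under both kinds of wall-crossing. Since
minimal models are connected by flops, it is the set of all pairs $(Y',w)$.

(ii) By (i), the volume of $D\in\kappa\cap U^\circ$ on $V_\eta$ equals the volume of
$w_\kappa D$ on $Y$. So $B_Y$ preserves $U^\circ$ and the generic volume function,
and hence the generic fan. Theorem~\ref{thm:fan} gives $B_Y\subset S$.

Each $b\in B$ comes from a birational automorphism of $\cV$, which is an
isomorphism in codimension one by Lemma~\ref{lem:limit}. It gives an isomorphism
$\cX_{\kappa_0}\to\cX_{b\kappa_0}$. Restricting to central fibres shows that
$w_{b\kappa_0}b$ is induced by an element of $\Bir(Y)$. So $b\in B_Y$.

(iii) By (i), the isomorphism classes correspond to the $B_Y$-orbits of chambers.
It remains to see that adjacent chambers in the same generic nef cone lie in the
same orbit.

Suppose that the wall between them gave a small contraction of $X_\kappa$. A
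contracted rational curve moves in a family of dimension at least $1$ in
$\cX_\kappa$, a smooth fourfold with trivial canonical class. It cannot move inside
$X_\kappa$, so it reaches the generic fibre. The wall would then be a wall of the
generic fan. Hence the contraction is divisorial, and the two chambers are
exchanged by a reflection in $W_Y$.
\end{proof}

Let $R=W_Y\cap S_H$. The chambers containing $H$ are connected through walls
containing $H$, so $R$ is generated by reflections $s_F$ with $F$ exceptional over
$V$. Every such divisor $F$ occurs, since it can be contracted after flops over
$V$. Thus $R$ can be read from the singularities of $V$. In particular it is
trivial when they are nodes.

\begin{theorem}\label{thm:main}
Let $V=V_c$ be any HM quintic whose minimal models have Picard number $4$.
Equivalently, let $V$ be free and not one of the exceptions in
Theorem~\ref{thm:uniruled}.

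(i) Up to isomorphism, $V$ has exactly six minimal models if
$\beta c\notin\Alt c$, and exactly three if $\beta c\in\Alt c$.

(ii) The big part of the movable fan of $V$ is the restriction of the generic fan
to a fundamental domain for $W_Y$. Up to the action of $S$, this domain depends
only on the order of $R$:
\[
\begin{array}{c|l|c}
|R|&\text{movable cone}&\text{marked minimal models}\\\hline
1&\text{the Tits cone }U&\infty\\
2&\text{an infinite union of octahedra}&\infty\\
4&\text{the octahedron }O=\langle s_1,s_3\rangle\Sigma&19\\
8&\text{the tetrahedron }\Sigma&10
\end{array}
\]
In the second row, each octahedron is glued to others along four alternate faces.
The group $\Bir(V)$ is finite exactly in the last two rows.
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:fold} and Corollary~\ref{cor:six}, the number is six if
$B_Y\subset S^+$, and three otherwise. The $B$-orbits in $SH$ are $S^+H$ and
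$S^+\Delta_1$. So the number is three exactly when $\Delta_1\in B_YH$.

The maps $w_\kappa$ agree on common walls. They therefore define a $W_Y$-invariant
map $w$ on $U^\circ$, which is the identity on the big movable classes of $Y$.
Apply Lemma~\ref{lem:limit} to the family $\beta\cV$. It shows that $\beta\cV$ is
the ample model of $\Delta_1$, and hence that $V_{\beta c}$ is the ample model of
the class $w(\Delta_1)$ on $Y$. Since $V_c$ is the ample model of $H$,
\[
V_{\beta c}\cong V_c\iff w(\Delta_1)\in\Bir(Y)H\iff\Delta_1\in B_YH.
\]
Now apply Lemma~\ref{lem:iso}.

(ii) The first assertion follows from the proof of Lemma~\ref{lem:fold}: every
wall between chambers is a generic wall or lies in a mirror of $W_Y$.

No power of $\rho$ is a reflection. So the mirror of a reflection in $S$ cannot
meet the interior of a translate of $\Sigma$, and the reflection is $W$-conjugate
to some $s_i$. Since $S^+=BS_H$, it is then $B$-conjugate to a reflection in $S_H$.
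The group $B$ normalizes $W_Y$, so $W_Y$ is generated by the $B$-conjugates of the
reflections in $R$.

If $|R|=1$, then $W_Y$ is trivial. If $|R|=8$, then $W_Y=W$, and $\Sigma$ has ten
pieces.

If $|R|=4$ then, up to conjugation by $\rho$, the group $W_Y$ is the normal closure
of $s_0$ and $s_2$ in $W$. The quotient is $\langle s_1,s_3\rangle$, so $O$ is a
fundamental domain. Its interior meets six tilings, one at each vertex. It meets
eight pyramids, one at each edge through $v_0$ or $v_2$. It meets five lozengoids,
one at each remaining edge and one along the axis $v_0v_2$.

If $|R|=2$, we may assume that $W_Y$ is generated by the $B$-conjugates of $s_2$.
The reflections in the faces of $O$ are $us_2u^{-1}$ with
$u\in\langle s_1,s_3,\rho^2\rangle$. Such a reflection is $B$-conjugate to $s_2$ if
$u\in B\langle s_2\rangle$, and to $s_3s_2s_3\notin W_Y$ otherwise. Passing to an
adjacent face multiplies $u$ by $s_1$, $s_3$ or $\rho^2$. None of these lies in
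$B\langle s_2\rangle$, which has index $2$ in $S^+$. So exactly four alternate faces
of each octahedron are mirrors. The octahedra at a vertex form a square grid with
mirrors in only one direction, so the domain contains infinitely many of them.

Finally, $\Bir(V)$ acts on $N$ with finite kernel and has finitely many orbits of
nef cones. When there are finitely many nef cones, $W_Y$ has finite index in $S$,
so the image of $\Bir(V)$ is finite.
\end{proof}

\section{Examples}\label{sec:examples}

Generic quintics have six models and $|R|=1$. We finish by showing that the other
values in Theorem~\ref{thm:main} occur.

\begin{lemma}\label{lem:curves}
Let $V$ be as in Theorem~\ref{thm:main}. Then $Y\to V$ has at most two exceptional
divisors. If $V$ has $k$ singular curves, all of transversal type $A_1$, then
$|R|=2^k$. If it has a singular curve of another type, then $|R|=8$.
\end{lemma}

\begin{proof}
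The classes of the exceptional divisors are independent. They are negated by
reflections in $S_H$, so they lie in the plane $d_1=d_4=0$. The resolution $X$ of
Section~\ref{sec:four} has one-dimensional fibres over $\Vt$ and is smooth. Each
divisor $F$ gives a reflection $s_F$ preserving the cubic form of $Y$ paired with
$H$, and this form is negative definite on that plane, being the limit of the form
$-10(d_2^2+d_3^2)$ on generic hyperplane sections \cite[Corollary 5]{Fryers}. So
$H\cdot F^2\ne0$, and $F$ lies over a curve.

If $l$ is a component of a general fibre of $F$ over this curve, then
\[
s_F(D)=D-2\,\frac{D\cdot l}{F\cdot l}\,F.
\]
Divisors over different curves give commuting reflections. Two divisors over the
same curve give reflections that do not commute, and these generate $S_H$.

If only one divisor lies over a curve, then monodromy is transitive on the Dynkin
diagram, and the type is $A_1$ or $A_2$. In the second case $F\cdot l=-1$, so $s_F$
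is the identity modulo $2$. But $\Lambda_2$ is odd on $s_2\nabla'_1-\nabla'_1$ and on
$s_3\Delta_1-\Delta_1$, and similarly for the other two reflections in $S_H$.
\end{proof}

\begin{lemma}\label{lem:plane}
The invariant quintics singular along $E$ form a plane $\Pi(E)\subset G$
containing $\Sec E$.
\end{lemma}

\begin{proof}
The bundle $\Sym^2N_E^*(5)$ has degree $50$. It is ample, because $E$ is cut out by
quadrics. Descending to $E/T$, we see that it has two independent invariant
sections. Only $\Sec E$ has zero quadratic part, so $\dim\Pi(E)\le2$.

At $y=(0,a,b,-b,-a)$ we have $c(y)=0$, and the cofactors of $M_y$ are products of
two Pfaffians. So the derivatives of $\det M_y$ with respect to $y$ are singular
along $E$. As limits of HM quintics, they lie in $G$. At $y=(0,0,1,-1,0)$ they
include $P_1$, $P_4$ and $P_5$, by Lemma~\ref{lem:moore}. They therefore span a
plane for general $E$, and the remaining cases follow by specialization.
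\end{proof}

\begin{theorem}
Among the quintics of Theorem~\ref{thm:main}, each of $|R|=2,4,8$ occurs, and there
is a curve of quintics with exactly three minimal models.
\end{theorem}

\begin{proof}
\emph{$|R|=8$.}
The discriminant of the quadratic part is an invariant section of
$(\det N_E^*)^2(15)$. This line bundle has degree $25$, so its invariant sections
form a one-dimensional space. The discriminant is thus a cubic form on the pencil
of quadratic parts, and has a zero. This gives a line through $\Sec E$ in $\Pi(E)$.
Its general member is free and normal, and is not a secant variety. By
Theorem~\ref{thm:uniruled} it has canonical singularities, and its type along $E$ is
not $A_1$.

\emph{$|R|=4$.}
For $E\ne E'$, the planes $\Pi(E)$ and $\Pi(E')$ are distinct and belong to the same
ruling of $G$, so they meet in one point. These points sweep out an irreducible
$\Alt$-invariant variety. If it lay in one of the hyperplanes \eqref{eq:ell}, it
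would lie in all six, which is impossible. So its general point is free, and comes
from only finitely many pairs $(E,E')$. The variety is therefore a surface, and its
general point has canonical singularities by Theorem~\ref{thm:uniruled}. By
Lemma~\ref{lem:curves} and its proof, $E$ and $E'$ are the only singular curves,
both have type $A_1$, and $|R|=4$.

\emph{$|R|=2$.}
A general hyperplane section of the previous example has ten nodes. By
semicontinuity, the singular curves of a general member of $\Pi(E)$ have type $A_1$
and total degree at most $10$. Any residual curve to $E$ has degree at most $5$ and
a free $T$-action. Its components have non-trivial stabilizers, hence positive
genus and degree at least $3$. So it is irreducible and spans $\PS^4$, and is an
elliptic normal quintic $E''$. But the points $\Pi(E)\cap\Pi(E'')$ fill at most a
curve. So a general member of $\Pi(E)$ has $E$ as its only singular curve.

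\emph{Three models.}
In the coordinates \eqref{eq:ell},
\[
q=\frac15\,\ell_\infty\sum_k\ell_k
+\frac{\sqrt5}{625}\sum_{j<k}\Big(\frac{j-k}5\Big)\ell_j\ell_k,
\]
and $\ell_k\circ\beta=\ell_{2k}$. So $\langle\Alt,\beta\rangle$ acts by monomial
matrices. All mixed coefficients of $q$ are non-zero, so a diagonal matrix
preserving $G$ is scalar. The group is therefore $\PGL_2\F_5$, acting on the six
indices.

Let $n\in\Alt\beta$ be the involution $k\mapsto2/k$, which fixes no index. It fixes
two planes of $\PS^5$ pointwise. On either plane, the six forms restrict to
multiples of three coordinates, and the square of each coordinate appears in $q$. So
$G$ cuts out a conic that contains no coordinate line. Let $C$ be a component of
this conic. Its general point $c$ is free and satisfies $\beta c\in\Alt c$.

If $C$ were one of the exceptional families of Theorem~\ref{thm:uniruled}, it would
be $\Alt$-invariant. It would then be fixed pointwise by all conjugates of $n$, and
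hence by $\delta$. But $\delta$ has only six fixed points on $G$. So the general
member of $C$ has canonical singularities, and has three minimal models.
\end{proof}

\end{document}
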